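\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\ul}{\underline}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\eof}{\hfill$\Box$\medskip}

\begin{document}
\title{Concavity of the consumption function in an incomplete market\\ with regime switching and random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove that optimal consumption is a concave function of wealth for an investor with power, logarithmic or exponential utility who trades continuous assets in an incomplete market. The interest rate, the discount rate and the income may be random and unhedgeable, and borrowing against future income may be forbidden. This extends the theorem of Carroll and Kimball to portfolio choice. It follows from a general result, valid in any filtration: for every $k\geq0$, the inequality $u'u'''\geq k(u'')^2$ passes from the utility to the value function. We also prove that independent income risk lowers consumption. For exponential utility with a random interest rate, a case left open by Hu, Shi and Xu, consumption is affine in wealth if an annuity can be replicated and strictly concave otherwise. Counterexamples show that concavity can fail when prices jump or positions are limited.

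\section{Introduction}

In the consumption-investment model of Merton \cite{Me}, the share of an extra unit of wealth that is consumed does not depend on wealth. Cheridito and Hu \cite{CH}, building on Hu, Imkeller and M\"uller \cite{HIM}, solved the model with random coefficients and constraints by backward stochastic differential equations (BSDEs). Hu, Shi and Xu \cite{HSX} added regime switching and coupled constraints. These solutions rest on a scaling or translation symmetry, which makes consumption affine in wealth.

The symmetry is easily lost. With power utility it fails when the investor has an income that he cannot hedge or borrow against \cite{DFSZ,Koo}. With exponential utility it fails when the interest rate cannot be hedged. Accordingly, \cite{HSX} treats a random interest rate only when the stocks span the Brownian motion and the market coefficients do not depend on the regime, and leaves the other cases open. Without symmetry one has duality theory \cite{MS} and descriptions by backward stochastic partial differential equations or forward-backward systems \cite{MT,HHIRZ}. These do not determine the shape of the consumption rule.

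That shape is a classical subject in economics. Keynes held that the marginal propensity to consume falls as resources rise. Carroll and Kimball \cite{CK} proved that the consumption function is concave in a discrete-time savings model with hyperbolic absolute risk aversion (HARA). Their theorem has been extended to liquidity constraints \cite{CHK} and to Markov-modulated returns and discounting \cite{MST}, and Toda \cite{To} showed that HARA is necessary. A companion result, going back to Leland \cite{Le} and Sandmo \cite{Sa}, says that income risk lowers consumption when marginal utility is convex. In these concavity theorems the return on savings is given, and the investor does not choose a portfolio. With portfolio choice, shape properties of the value function are known in complete markets \cite{Xia} and in stochastically dominant ones \cite{MSZ}. We know of no concavity theorem for a general incomplete market. In fact the discrete-time statement is false there, even for logarithmic utility (Example \ref{ex:jump}).

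This paper shows that it becomes true when prices are continuous. The main results are the following.
\begin{itemize}
\item For any continuous semimartingale prices and any filtration, the inequality $u'u'''\geq k(u'')^2$, understood weakly, passes from the utility to the value function (Theorem \ref{th:main}). The cases $k=0$ and $k=1$ are prudence and decreasing absolute risk aversion. For HARA utility the consumption function is concave (Theorem \ref{th:cons}). We assume only that the problem has a solution.
\item For power and logarithmic utility, with unhedgeable income and no borrowing, a solution exists and consumption is concave (Theorem \ref{th:pow}). Independent income risk lowers consumption (Theorem \ref{th:prec}).
\item For exponential utility with a random, regime-dependent interest rate in an incomplete market, a solution exists. It has the form found in \cite{HSX} if and only if an annuity is replicable. Otherwise consumption is strictly concave, and its limiting slopes are the reciprocals of the two hedging prices of the annuity (Theorem \ref{th:exp}).
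\end{itemize}

The proof does not use a Bellman equation. We let two investors transfer wealth to each other and exchange strategies when their paths meet. This shows that optimal plans are ordered, and it gives a first-order inequality that survives the borrowing constraint. A tangent-line estimate then compares three investors. The class of utilities is that of \cite{CK}, and the exchange of paths is in the spirit of Hobson's coupling \cite{Ho}.

Section \ref{sec:form} sets up the model. Sections \ref{sec:gen}, \ref{sec:pow} and \ref{sec:exp} treat general, power and logarithmic, and exponential utilities. Section \ref{sec:ex} gives the counterexamples, and Section \ref{sec:end} concludes.

\subsection*{Notation}
The space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfies the usual conditions, $\mathcal F_0$ is trivial, and $\E_t=\E[\,\cdot\,|\mathcal F_t]$. The horizon is $T\in(0,\infty]$. The measure $\mu$ is Lebesgue measure on $[0,T)$, plus a unit mass at $T$ if $T<\infty$. For processes, ``a.e.'' refers to $\mathbb P\otimes\mu$. When an initial time $t$ is fixed, we write
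\[
\langle f\rangle=\E_t\int_t^Tf_s\,\mu(ds),
\]
the atom at $T$ included. Primes denote derivatives in wealth or consumption, and $V'_\pm$ are one-sided derivatives. A forward convex combination of $(f^n)$ is a sequence whose $n$th term is a convex combination of $f^n,f^{n+1},\dots$.

\subsection*{A compactness principle}
For existence we use two known facts. By Koml\'os' theorem, a bounded sequence in $L^1$ has a forward convex combination that converges almost everywhere. The second fact is Theorem D of Delbaen and Schachermayer \cite{DS}.

\begin{lemma}\label{lem:DS}
Let $M$ be a local martingale and let $G^n$ be stochastic integrals with respect to $M$, all bounded below by one integrable random variable. After passing to a forward convex combination, the limit
\[
\hat G_s=\lim_{q\downarrow s,\ q\text{ rational}}\ \lim_{n\to\infty}G^n_q
\]
exists for all $s$, a.s., and is a supermartingale with $\hat G_0\leq0$. Moreover, there is a stochastic integral $G$ with respect to $M$ such that $G-\hat G$ is nondecreasing.
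\end{lemma}

\section{Problem formulation}\label{sec:form}

\subsection{Financial market}
The savings account $B$ is a positive continuous adapted process with $B_0=1$. All amounts are expressed in units of $B$. Gains from trading are stochastic integrals with respect to a continuous $\R^m$-valued semimartingale $S$. The cumulative income $A$ is adapted, right-continuous and nondecreasing, with $A_0=0$.

Section \ref{sec:gen} needs nothing more from the market. Sections \ref{sec:pow} and \ref{sec:exp} use the following model, in which $\rho$ is the investor's discount rate.

\begin{assumption}\label{as:ito}
For an $n$-dimensional $(\mathcal F_t)$-Brownian motion $W$,
\[
dB_t=r_tB_t\,dt,\qquad dS_t=b_t\,dt+\sigma_t\,dW_t .
\]
The processes $r,b,\sigma,\rho$ are bounded and predictable, $\sigma\sigma^\top$ is uniformly positive definite, and $\E A_t^4<\infty$ for every $t$.
\end{assumption}

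The filtration may be larger than that of $W$. The regime switching market of \cite{HSX} is the case where it is generated by $W$ and an independent Markov chain $\alpha$, with $r_t=r_t^{\alpha_{t-}}$ and likewise for the other coefficients.

\subsection{Optimal consumption-investment problem}
A \emph{plan} from $(t,x)$, where $x$ is $\mathcal F_t$-measurable, is a pair $(X,c)$ such that $c$ is progressively measurable with locally integrable paths and
\begin{equation}\label{wealth}
X_s=x+\int_t^s\pi_u^\top dS_u+A_s-A_t-\int_t^sc_u\,du,\qquad s\geq t,
\end{equation}
for some $S$-integrable portfolio $\pi$. If $T<\infty$, we set $c_T=X_T$. \emph{The difference of two wealth processes is continuous}, because the income cancels.

We consider two cases.
\begin{itemize}
\item[] \textbf{Case I (no borrowing).} Here $\D=(0,\infty)$, and a plan is admissible if $X\geq0$ and $c\geq0$.
\item[] \textbf{Case II (real line).} Here $\D=\R$, and a plan is admissible if $\sup_sX_s^-+\int_t^Tc_s^-\,ds\in L^2(\mathbb P)$.
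\end{itemize}
In both cases the admissible plans form a convex set. Also, a plan is admissible whenever its wealth and consumption are at least the pointwise minima of those of finitely many admissible plans.

The utility $U_s(c)$ is progressively measurable in $(s,\omega)$. In $c\in\D$ it is strictly concave and continuously differentiable, and $U_s'$ maps $\D$ onto $(0,\infty)$. In Case I, values of functions and of their derivatives at $0$ are right limits. The investor maximizes
\begin{equation}\label{prob}
\E\int_t^TU_s(c_s)\,\mu(ds)
\end{equation}
over admissible plans.

\begin{assumption}\label{as:well}
For every $t<T$ and every constant $x\in\D$, each admissible plan from $(t,x)$ satisfies $\E\int_t^TU_s(c_s)^+\mu(ds)<\infty$, and \eqref{prob} attains a finite maximum.
\end{assumption}

The optimal consumption is then unique, by strict concavity. Plans can be pasted along sets in $\mathcal F_t$, so an optimal plan also maximizes $\langle U(c)\rangle$. Denote this maximum by $V_t(x)$. On the rationals, $V_t$ is a.s.\ concave and nondecreasing, and we use its continuous extension to $\D$.

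For every admissible plan starting at time $t$, even from a random wealth,
\begin{equation}\label{dom}
\langle U(c)\rangle\leq V_t(X_t).
\end{equation}
Indeed, on $\{X_t\leq q\}$ an investor with wealth $q$ can copy the plan and leave the surplus in the savings account. Now let rational $q$ decrease to $X_t$.

\section{General utility}\label{sec:gen}

Assumption \ref{as:well} is in force throughout this section. For $k\geq0$ and $y>0$, put
\[
\Phi_k(y)=\frac{y^{1-k}-1}{1-k}\quad(k\neq1),\qquad \Phi_1(y)=\ln y .
\]
This function is increasing and concave, and it satisfies
\begin{equation}\label{hom}
\Phi_k(1)=0,\qquad \Phi_k(z)-\Phi_k(y)=y^{1-k}\Phi_k(z/y).
\end{equation}

\begin{definition}
The class $\K_k$ consists of the concave, continuously differentiable functions $u$ on $\D$ such that $u'>0$ and $\Phi_k(u')$ is convex.
\end{definition}

For smooth $u$, convexity of $\Phi_k(u')$ means $u'u'''\geq k(u'')^2$. The function $\Phi_k(u')$ is affine for $u(c)=c^\gamma/\gamma$ with $k=\frac{2-\gamma}{1-\gamma}$, for $u(c)=\ln c$ with $k=2$, and for $u(c)=-e^{-\beta c}$ with $k=1$. By \eqref{hom}, these properties are unchanged if $u$ or its argument is multiplied by a positive factor.

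We need three lemmas. A \emph{fund} is a plan $(\xi,d)$ with zero income such that $\xi\geq0$, $d\geq0$, and the initial value $\xi_t$ is a positive constant.

\begin{lemma}\label{lem:fund}
Let $(X,c)$ be optimal from $(t,x)$, where $x\in\D$ is a constant, and let $(\xi,d)$ be a fund. Then
\[
\langle d\,U'(c)\rangle\leq\xi_t\,V'_{t,+}(x).
\]
If $(X-\varepsilon\xi,c-\varepsilon d)$ is admissible with integrable utility for some $\varepsilon>0$, then also $\langle d\,U'(c)\rangle\geq\xi_t\,V'_{t,-}(x)$.
\end{lemma}
\pf Apply \eqref{dom} to $(X\pm\varepsilon\xi,c\pm\varepsilon d)$, subtract $V_t(x)=\langle U(c)\rangle$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. The difference quotients of $U$ converge monotonically. In the second case they are dominated, by hypothesis. \eof

Take for $d$ a positive continuous deterministic function with $\int_t^Td\,d\mu=1$, paid from the savings account. The lemma shows that $V'_{t,+}>0$ and that $U'(c)$ has locally integrable paths. In particular, $c\in\D$ a.e.

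\begin{lemma}[Exchange]\label{lem:swap}
Let $(X,c)$ and $(\bar X,\bar c)$ be optimal from $(t,x)$ and $(t,\bar x)$, where $x<\bar x$ are constants in $\D$. Let $(\eta,g)$ be a plan with zero income such that $\eta\geq0$, $\eta_t$ is a constant smaller than $\bar x-x$, and $g_s$ lies between $0$ and $\bar c_s-c_s$ for $s<T$. With $\inf\emptyset=\infty$, put
\begin{gather*}
\tau=\inf\{s\geq t:\ \eta_s\geq\bar X_s-X_s\},\\
\Delta_s=\mathbf 1_{\{s<\tau\}}\big[U_s(c_s+g_s)+U_s(\bar c_s-g_s)-U_s(c_s)-U_s(\bar c_s)\big].
\end{gather*}
Then $\Delta\geq0$ and
\begin{equation}\label{swap}
\langle\Delta\rangle\leq V_t(x+\eta_t)+V_t(\bar x-\eta_t)-V_t(x)-V_t(\bar x).
\end{equation}
\end{lemma}
\pf The process $\bar X-X-\eta$ is continuous, so it vanishes at $\tau$ when $\tau<\infty$. Hence the following are plans:
\begin{align*}
&(X+\eta,\,c+g)\ \text{ before }\tau,\qquad(\bar X,\bar c)\ \text{ from }\tau\text{ on};\\
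&(\bar X-\eta,\,\bar c-g)\ \text{ before }\tau,\qquad(X,c)\ \text{ from }\tau\text{ on}.
\end{align*}
Their wealths lie between $X$ and $\bar X$. Their consumptions lie between $c$ and $\bar c$ and add up to $c+\bar c$. This includes time $T$, where $g_T=\eta_T$. So both plans are admissible, and $\Delta\geq0$ by concavity. Adding the inequalities \eqref{dom} for the two plans gives \eqref{swap}. \eof

\begin{lemma}[Order]\label{lem:order}
Let $(X,c)$ be optimal from $(t,x)$, and let $\bar x>x$. There is an optimal plan $(\bar X,\bar c)$ from $(t,\bar x)$ such that $\bar X\geq X$, $\bar c\geq c$, and the two plans coincide from the first time their wealths meet.
\end{lemma}
\pf Start with any optimal $(\bar X,\bar c)$. Apply Lemma \ref{lem:swap} with
\[
g_s=-\tfrac12(c_s-\bar c_s)^+\quad(s<T),\qquad \eta_s=\tfrac12\int_t^s(c_u-\bar c_u)^+du .
\]
The right side of \eqref{swap} is zero. Thus $\Delta=0$ a.e., and both exchanged plans are optimal. Strict concavity gives $c\leq\bar c$ a.e.\ before $\tau$. Therefore $\eta$ vanishes up to $\tau$, and $\tau$ is the first meeting time of $X$ and $\bar X$. The second exchanged plan has the required properties. \eof

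\begin{theorem}\label{th:main}
Suppose Assumption \ref{as:well} holds, and let $k\geq0$. If $U_s\in\K_k$ for all $(s,\omega)$, then $V_t\in\K_k$ a.s.\ for every $t<T$.
\end{theorem}

\begin{remark}\rm
Here is the motivation, which the proof does not use. Suppose everything is smooth and unconstrained, and let $N$ be the derivative of optimal consumption in $x$, as in the second-order analysis of Kramkov and S\^irbu \cite{KS}. Formally $V'=\langle U'N\rangle$, $V''=\langle U''N^2\rangle$ and $V'''=\langle U'''N^3\rangle$. The Cauchy--Schwarz inequality gives the result as soon as $N\geq0$.
\end{remark}

\pf Fix $t$ and rationals $\ul x<x<\bar x$ in $\D$, and write $\Phi=\Phi_k$. Two applications of Lemma \ref{lem:order} give ordered optimal plans $(\ul X,\ul c)$, $(X,c)$ and $(\bar X,\bar c)$. Their differences
\[
(\ul\xi,\ul d)=(X-\ul X,\ c-\ul c),\qquad(\bar\xi,\bar d)=(\bar X-X,\ \bar c-c)
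\]
are funds with initial values $\ul\delta=x-\ul x$ and $\bar\delta=\bar x-x$. Put $\ul Y=U'(\ul c)$, $Y=U'(c)$ and $\bar Y=U'(\bar c)$.

\emph{Step 1: first-order relations.} Both parts of Lemma \ref{lem:fund} apply to $(X,c)$ and $(\ul\xi,\ul d)$. They give $V'_{t,-}(x)\leq V'_{t,+}(x)$. So the concave function $V_t$ is a.s.\ differentiable at every rational point of $\D$. Let $\ul y,y,\bar y$ be its derivatives at $\ul x,x,\bar x$. Lemma \ref{lem:fund} now yields
\begin{equation}\label{foc1}
\langle\bar d\,Y\rangle\leq\bar\delta\,y,\qquad
\langle\ul d\,Y\rangle=\ul\delta\,y,\qquad
\langle\ul d\,(\bar Y-Y)\rangle\leq\ul\delta\,(\bar y-y).
\end{equation}

\emph{Step 2: a joint first-order relation.} We claim that
\begin{equation}\label{foc2}
\langle\bar d\,(\ul Y-Y)\rangle\leq\bar\delta\,(\ul y-y).
\end{equation}
This does not follow from Lemma \ref{lem:fund}, since subtracting $\varepsilon\bar\xi$ from $X$ may violate the borrowing constraint. Instead we apply Lemma \ref{lem:swap} to $(\ul X,\ul c)$ and $(X,c)$ with
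\[
g^\varepsilon_s=(\varepsilon\bar d_s)\wedge\ul d_s\quad(s<T),\qquad
\eta^\varepsilon_s=\varepsilon\bar\xi_s+\int_t^s(\varepsilon\bar d_u-g^\varepsilon_u)\,du .
\]
This is a plan with zero income and initial value $\varepsilon\bar\delta$, and
\begin{equation}\label{eta}
0\leq\varepsilon\bar\xi_s\leq\eta^\varepsilon_s\leq\varepsilon\Big(\bar\xi_s+\int_t^s\bar d_u\,du\Big).
\end{equation}
For small $\varepsilon$, let $\tau^\varepsilon$ and $\Delta^\varepsilon$ be as in that lemma.

Consider $(s,\omega)$ with $\ul d_s>0$. By Lemma \ref{lem:order}, $\ul X$ and $X$ have not met on $[t,s]$, so $\ul\xi$ has a positive minimum there. By \eqref{eta}, $s<\tau^\varepsilon$ for all small $\varepsilon$. If $s<T$, then $g^\varepsilon_s/\varepsilon=\bar d_s$ for all small $\varepsilon$. If $s=T$, then \eqref{eta} shows that $g^\varepsilon_T/\varepsilon$ is bounded and at least $\bar d_T$. Since $\ul Y\geq Y$, in both cases
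\[
\liminf_{\varepsilon\downarrow0}\Delta^\varepsilon_s/\varepsilon\geq\bar d_s(\ul Y_s-Y_s).
\]
This also holds where $\ul d_s=0$, because the right side then vanishes. Divide \eqref{swap} by $\varepsilon$ and use the conditional Fatou lemma. We obtain \eqref{foc2}.

\emph{Step 3: the three-point inequality.} Convexity of $\Phi(U')$ at the points $\ul c\leq c\leq\bar c$, together with \eqref{hom}, gives
\begin{equation}\label{point}
\bar d\,\Phi(\ul Y/Y)+\ul d\,\Phi(\bar Y/Y)\geq0 .
\end{equation}
Write the tangents of $\Phi$ at $\ul y/y$ and at $\bar y/y$ as $\ul p+\ul q(z-1)$ and $\bar p+\bar q(z-1)$. Their coefficients are $\mathcal F_t$-measurable. The slopes $\ul q,\bar q$ are positive. The tangents lie above $\Phi$, so $\ul p,\bar p\geq\Phi(1)=0$.

Multiply \eqref{point} by $Y$, bound $\Phi$ by these tangents, and apply \eqref{foc1} and \eqref{foc2}:
\begin{align}
0&\leq\ul p\,\langle\bar d\,Y\rangle+\ul q\,\langle\bar d\,(\ul Y-Y)\rangle+\bar p\,\langle\ul d\,Y\rangle+\bar q\,\langle\ul d\,(\bar Y-Y)\rangle\notag\\
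&\leq\bar\delta\,\big[\ul p\,y+\ul q\,(\ul y-y)\big]+\ul\delta\,\big[\bar p\,y+\bar q\,(\bar y-y)\big]\notag\\
&=y\,\big[\bar\delta\,\Phi(\ul y/y)+\ul\delta\,\Phi(\bar y/y)\big].\label{chain}
\end{align}
By \eqref{hom}, this says that $\Phi(V_t')$ is a.s.\ convex on the rationals in $\D$. It therefore has a continuous convex extension to $\D$. The one-sided derivatives of $V_t$ are limits of its derivatives at rational points, so they agree everywhere. Hence $V_t\in\K_k$. \eof

We define the \emph{consumption function} by
\[
C_t(x)=(U_t')^{-1}\big(V'_{t,+}(x)\big).
\]
It is nondecreasing in $x$. The next theorem justifies the name.

\begin{theorem}\label{th:cons}
Suppose Assumption \ref{as:well} holds. For each $x\in\D$, the optimal plan $(X,c)$ from $(0,x)$ is unique, and
\[
c_t=C_t(X_t)\quad\text{a.s., for almost every }t<T .
\]
If $\Phi_k(U_s')$ is affine for some $k\geq0$ and all $(s,\omega)$, then $C_t$ is a.s.\ concave for every $t<T$.
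\end{theorem}
\pf In the last assertion $C_t$ is a decreasing affine function of $\Phi_k(V_t')$, so Theorem \ref{th:main} applies. We prove the rest.

Fix $t\in(0,T)$ and put $R_t=\langle U(c)\rangle$. By \eqref{dom}, $R_t\leq V_t(X_t)$. Let $\ell=1\wedge(c/2)$ in Case I and $\ell=1$ in Case II, and set $\kappa=\ell/(1+U'(c-\ell))$. Then $0<\kappa\leq\ell$ and $\kappa\,U'(c-\kappa)\leq1$ a.e.

Let $0<h<t$ and $0<\varepsilon\leq1$. Reduce consumption by $\varepsilon\kappa$ on $[t-h,t]$, which saves $\varepsilon\zeta$ with $\zeta=\int_{t-h}^t\kappa_s\,ds>0$. Fix finitely many rationals $q\in\D$. At time $t$, let the investor choose the best among his old plan and the optimal plans from those $(t,q)$ with $q\leq X_t+\varepsilon\zeta$, saving any surplus. The resulting plan is admissible and does not beat $(X,c)$. Letting the set of rationals increase, we get by monotone convergence
\[
\E\big[V_t(X_t+\varepsilon\zeta)-R_t\big]\leq\varepsilon\,\E\int_{t-h}^t\kappa_sU_s'(c_s-\varepsilon\kappa_s)\,ds\leq\varepsilon h .
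\]
Letting $\varepsilon\downarrow0$ shows that $V_t(X_t)=R_t$. As $V_t$ is strictly increasing and $c$ is unique, $X$ is unique. Dividing by $\varepsilon$ before taking the limit gives
\begin{equation}\label{back}
\E\Big[V'_{t,+}(X_t)\int_{t-h}^t\kappa_s\,ds\Big]\leq\E\int_{t-h}^t\kappa_sU_s'(c_s)\,ds .
\end{equation}

Next let $t+h<T$. Start at $t$ with wealth $X_t+\varepsilon h$, and consume an extra $\varepsilon$ on $[t,t+h]$. From \eqref{dom} and $V_t(X_t)=R_t$ we obtain, as $\varepsilon\downarrow0$,
\begin{equation}\label{forw}
h\,V'_{t,+}(X_t)\geq\E_t\int_t^{t+h}U_s'(c_s)\,ds .
\end{equation}

By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $t$ the one-sided time averages of $\kappa$, $\kappa U'(c)$ and $U'(c)$ converge a.s.\ to their values at $t$. Divide by $h$ and use Fatou's lemma and bounded convergence. Then \eqref{forw} gives $V'_{t,+}(X_t)\geq U_t'(c_t)$, while \eqref{back} gives
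\[
\E\big[\kappa_tV'_{t,+}(X_t)\big]\leq\E\big[\kappa_tU_t'(c_t)\big]\leq1 .
\]
Since $\kappa_t>0$, we conclude that $V'_{t,+}(X_t)=U_t'(c_t)$ a.s. \eof

In undiscounted units the consumption function is $x\mapsto B_tC_t(x/B_t)$, which is concave exactly when $C_t$ is.

\section{Power and logarithmic utilities}\label{sec:pow}

We now work under Assumption \ref{as:ito}. On a finite horizon $T$, let $\Q$ have density $\mathcal E(-\int\theta^\top dW)_T$, where $\theta=\sigma^\top(\sigma\sigma^\top)^{-1}b$. This density and its inverse have all moments, and $S$ is a $\Q$-martingale.

For an admissible plan from a constant wealth, \eqref{wealth} bounds $\int\pi^\top dS$ below by a $\Q$-integrable variable. This integral is thus a $\Q$-supermartingale, and
\begin{equation}\label{budget}
X_s\geq\E^{\Q}_s\Big[\int_s^Tc\,d\mu-A_T\Big].
\end{equation}
The following lemma will also serve in Section \ref{sec:exp}.

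\begin{lemma}\label{lem:closed}
Let $(X^n,c^n)$ be admissible plans from $(t,x)$, with $x$ constant and with incomes $\lambda_nA$, where $\lambda_n\in[0,1]$ and $\lambda_n\to\lambda$. In Case II, assume that $T<\infty$ and that $(c^n)^-$ is bounded in $L^4(\mathbb P\otimes\mu)$. Then a forward convex combination of $(c^n)$ converges a.e.\ to a process $c^\infty$, and some admissible plan from $(t,x)$ with income $\lambda A$ has consumption at least $c^\infty$.
\end{lemma}
\pf First let $T<\infty$. We pass to forward convex combinations of the plans without changing notation.

By Mazur's lemma we may assume that $c^n\geq-f$ for a single $f\geq0$ in $L^4(\mathbb P\otimes\mu)$. By \eqref{budget}, $(c^n)$ is bounded in $L^1(\Q\otimes\mu)$, so we may assume that $c^n\to c^\infty$ a.e. The limit is $\Q\otimes\mu$-integrable. We also have $X^n\geq-w$, where $w=0$ in Case I and
\[
w=\sup_s\E_s^{\Q}\Big[\int_t^Tf\,d\mu+A_T\Big]
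\]
in Case II. By Doob's inequality, $w\in L^3(\Q)\subset L^2(\mathbb P)$.

The gains processes, set to zero before $t$ and frozen after $T$, now have a common $\Q$-integrable lower bound. Let $G\geq\hat G$ be given by Lemma \ref{lem:DS}. Before $t$ we have $\hat G=0$, so $G$ is a nondecreasing continuous local martingale there, and $G_t=0$. Put
\[
X_s=x+G_s+\lambda(A_s-A_t)-\int_t^sc^\infty_u\,du .
\]
Fatou's lemma for $\int_t^qc^n\,du$ gives $X\geq-w$ and $X_T\geq c^\infty_T$. This is the required plan.

If $T=\infty$, apply the argument on $[t,t+j+1]$ for $j=1,2,\dots$ in turn, and take a diagonal sequence. On $(t+j-1,t+j]$ use the portfolio found at step $j$. Then $G-\hat G$ is nonnegative and nondecreasing on $[t,\infty)$, and $X\geq0$ follows as before. \eof

For the rest of this section we are in Case I, with
\[
U_s(c)=e^{-\int_0^s\rho_u\,du}\,u(B_sc),\qquad
u(c)=\begin{cases}c^\gamma/\gamma,&\gamma<1,\ \gamma\neq0,\\ \ln c,&\gamma=0.\end{cases}
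\]

\begin{theorem}\label{th:pow}
Suppose Assumption \ref{as:ito} holds. If $T=\infty$, suppose also that $\gamma\neq0$ and that the supremum of \eqref{prob} is finite for all $t\geq0$ and $x>0$. Then there is a unique optimal plan from each $x>0$. It satisfies $c_t=C_t(X_t)$ for almost every $t$, and every $C_t$ is a.s.\ concave on $[0,\infty)$.

If $T<\infty$, the slope of $C_0$ decreases, as $x\to\infty$, to the initial consumption-wealth ratio of the same investor without income.
\end{theorem}

\begin{remark}\rm
The ratio without income is the quantity that \cite{HSX} computes by BSDEs in the unconstrained case. It is therefore a lower bound for the marginal propensity to consume at every wealth level and for every income process.
\end{remark}

\pf Write $J(c)$ for \eqref{prob}. We first show that if admissible consumptions $c^n$ from $(t,x)$, with incomes $\lambda_nA$, converge a.e.\ to $c$, then
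\begin{equation}\label{usc}
\limsup_nJ(c^n)\leq J(c).
\end{equation}
For $\gamma<0$ this is Fatou's lemma. For $T<\infty$, \eqref{budget} and H\"older's inequality bound $\E\int(c^n)^p\,d\mu$ for every $p\in(0,1)$. So $U(c^n)^+$ is uniformly integrable, and \eqref{usc} follows. The same bound shows that the supremum of $J$ is less than $\infty$, and constant consumption shows that it exceeds $-\infty$.

It remains to treat $T=\infty$ and $\gamma\in(0,1)$. Put $f_n=U(c^n)\geq0$ and $f=U(c)$, and integrate against $\mathbb P\otimes\mu$. By Fatou's lemma, $f$ is integrable. If \eqref{usc} fails, then $\int(f_n-f)^+\geq2\delta>0$ along a subsequence. For any integrable $F\geq f$,
\[
(f_n-F)^+=(f_n-f)^+-(f_n-f)^+\wedge(F-f),
\]
so dominated convergence gives $\int(f_n-F)^+\geq\delta$ far along that subsequence. Inductively, we find $n_1,n_2,\dots$ with $\int\max_{j\leq N}f_{n_j}\geq N\delta$ for all $N$. The average of the first $N$ of these plans has utility at least $N^{1-\gamma}\delta$. This contradicts finiteness and proves \eqref{usc}.

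Lemma \ref{lem:closed} and \eqref{usc}, applied to a maximizing sequence, verify Assumption \ref{as:well}. Theorem \ref{th:cons} gives the first assertions.

Let $T<\infty$, and let $V^\lambda$ be the value at time $0$ with income $\lambda A$. The same two facts show that $V^{1/n}\downarrow V^0$ pointwise. These functions are concave and differentiable, so their derivatives converge. By scaling, $n^{1-\gamma}V_0'(n)=(V^{1/n})'(1)$. Hence
\[
C_0(n)/n\longrightarrow\big((V^0)'(1)\big)^{1/(\gamma-1)},
\]
which is the ratio without income. As $C_0$ is concave, its slope has the same limit. \eof

We next add income risk. Take the product of our filtered space with an independent one whose initial $\sigma$-field is trivial, and let $\E^\circ$ denote integration over the new coordinate. Let $\tilde A$ be an income process on the product space with
\[
\E\tilde A_T^4<\infty,\qquad \E^\circ\tilde A_s=A_s\quad\text{for all }s .
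\]
Denote the corresponding value and consumption functions by $\tilde V$ and $\tilde C$.

\begin{theorem}\label{th:prec}
Suppose Assumption \ref{as:ito} holds and $T<\infty$. Then $\tilde C_0(x)\leq C_0(x)$ for all $x>0$.
\end{theorem}
\pf Let $(\tilde X,\tilde c)$ be optimal from $(0,x)$ with income $\tilde A$, and let $\tilde\pi$ be its portfolio. Stop trading and consuming when $\int|\tilde\pi|^2ds$ reaches $n$, and apply $\E^\circ$. By the stochastic Fubini theorem, this gives an admissible plan on the original space with income $A$. Letting $n\to\infty$ in Lemma \ref{lem:closed}, we obtain an admissible plan $(\hat X,\hat c)$ from $(0,x)$ with $\hat c\geq\E^\circ\tilde c$. Its utility is integrable, by Jensen's inequality.

Let $(X,c)$ be optimal from $(0,z)$ with income $A$, where $z>x$. Let $\tau$ be the first time that $X=\hat X$. Before $\tau$, set
\[
L_s=\exp\Big(-\int_0^s\frac{(c_u-\hat c_u)^-}{X_u-\hat X_u}\,du\Big),\qquad
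\xi=L\,(X-\hat X),\qquad d=L\,(c-\hat c)^+ .
\]
From $\tau$ on, set $\xi=d=0$. Since $L\leq1$, $\xi$ is continuous at $\tau$, and the product rule shows that $(\xi,d)$ is a fund. Moreover, $X-\xi\geq X\wedge\hat X$ and $c-d\geq c\wedge\hat c$. So the second part of Lemma \ref{lem:fund} applies to $(X,c)$.

Where $d>0$ we have $c>\E^\circ\tilde c$, and convexity of $U'$ gives $U'(c)\leq\E^\circ U'(\tilde c)$. Using Lemma \ref{lem:fund} on both spaces, we get
\[
\xi_0V_0'(z)\leq\langle d\,U'(c)\rangle\leq\langle d\,U'(\tilde c)\rangle\leq\xi_0\tilde V_0'(x).
\]
Let $z\downarrow x$. \eof

\section{Exponential utility}\label{sec:exp}

In this section Assumption \ref{as:ito} holds, $T<\infty$, we are in Case II, and
\[
U_s(c)=-e^{-\int_0^s\rho_u\,du}\,e^{-\beta B_sc},\qquad\beta>0 .
\]
For $A=0$ this is the problem of \cite[Section 5.2]{HSX}, now with $m<n$ and regime-dependent coefficients allowed. Admissibility in \cite{HSX} is defined through a coefficient of the explicit solution, so we use Case II in its place.

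The \emph{annuity} pays at unit rate on $[0,T)$ and pays one unit at $T$. In our units it is the stream $1/B$. Using admissible plans with zero income from $(0,x)$, define its hedging prices
\[
\bar a=\inf\{x:\text{some plan has }c\geq1/B\},\qquad
\ul a=-\inf\{x:\text{some plan has }c\geq-1/B\}.
\]
Since $B$ and $1/B$ are bounded, $\ul a>0$ and $\bar a<\infty$. By \eqref{budget}, $\ul a\leq\bar a$. We call the annuity \emph{replicable} if some plan with zero income and bounded wealth has $c=1/B$.

\begin{theorem}\label{th:exp}
There is a unique optimal plan from each $x\in\R$. It satisfies $c_t=C_t(X_t)$ for almost every $t$, and every $C_t$ is a.s.\ concave. Moreover,
\begin{equation}\label{slopes}
\lim_{x\to-\infty}C'_{0,+}(x)=\frac1{\ul a},\qquad\lim_{x\to+\infty}C'_{0,+}(x)=\frac1{\bar a},
\end{equation}
and exactly one of the following holds.
\begin{enumerate}
\item The annuity is replicable. Then $\ul a=\bar a$, $C_0$ is affine, and $V_0(x)=V_0(0)\,e^{-\beta x/\bar a}$.
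\item The annuity is not replicable. Then $\ul a<\bar a$, $C_0$ is strictly concave, and $\ln(-V_0)$ is not affine on any interval.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The first alternative is the mechanism behind the explicit solutions in \cite{CH,HSX} and the use of a traded annuity in \cite{WZ}. The second shows that solutions of that form exist in no other case.
\end{remark}

\pf \emph{Step 1: existence.} We have $U\leq0$, and constant consumption has finite utility. Along a maximizing sequence, $\E\int e^{-\beta Bc^n}d\mu$ is bounded, so $(c^n)^-$ is bounded in $L^4$. Lemma \ref{lem:closed} and Fatou's lemma verify Assumption \ref{as:well}. Theorem \ref{th:cons} applies with $k=1$.

\emph{Step 2: the slopes.} Write $V_0=-e^{-\beta\Gamma}$. Add $z>0$ times a hedging plan to an optimal plan. This gives
\[
\Gamma(x+az)\geq\Gamma(x)+z\quad(a>\bar a),\qquad\Gamma(x-az)\geq\Gamma(x)-z\quad(0<a<\ul a).
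\]
Hence
\begin{equation}\label{Gamma}
1/\bar a\leq\Gamma'\leq1/\ul a,\qquad C_0=\Gamma-\beta^{-1}\ln\Gamma' .
\end{equation}
So $C_0-\Gamma$ is bounded. The limiting slopes $s_\pm$ of the concave function $C_0$ at $\pm\infty$ therefore equal $\lim_{x\to\pm\infty}\Gamma(x)/x$, and they lie in $[1/\bar a,1/\ul a]$.

Let $c^n$ be optimal from $(0,\pm n)$. Then
\[
\E\int_0^Te^{-\int_0^s\rho_u\,du}\,e^{-\beta(B_sc^n_s-\Gamma(\pm n))}\,\mu(ds)=1,
\]
so $(Bc^n-\Gamma(\pm n))^-$ is bounded in $L^4$. Divide these plans by $n$ and apply Lemma \ref{lem:closed} with $\lambda_n=1/n$. We obtain an admissible plan with zero income, initial wealth $\pm1$, and consumption at least $\pm s_\pm/B$. Thus $\bar a\leq1/s_+$ and $\ul a\geq1/s_-$, which proves \eqref{slopes}.

\emph{Step 3: the alternative.} If the annuity is replicable, the replicating plan and its negative are both admissible. Then $\ul a=\bar a$, and \eqref{Gamma} gives the first alternative.

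Conversely, suppose $C_0$ is affine on an interval. Choose rationals $\ul x<x<\bar x$ in it, and use the notation of the proof of Theorem \ref{th:main}. By \eqref{slopes}, $C_0$ is strictly increasing, so $\ul y>y>\bar y$. The last line of \eqref{chain} vanishes. The tangent bounds for the strictly concave function $\ln$ must then be equalities wherever they carry weight:
\[
\ul Y/Y=\ul y/y\ \text{ on }\{\bar d>0\},\qquad\bar Y/Y=\bar y/y<1\ \text{ on }\{\ul d>0\}.
\]
The second identity shows that $\ul d>0$ implies $\bar d>0$. So $\ul Y/Y$ takes only the values $1$ and $\ul y/y$, and $\ul Y\leq(\ul y/y)Y$.

Both parts of Lemma \ref{lem:fund} apply to the fund with constant consumption $1/(1+T)$, because $B$ is bounded. They give $\langle\ul Y\rangle=(1+T)\ul y$ and $\langle Y\rangle=(1+T)y$. Hence $\ul Y=(\ul y/y)Y$ a.e. This means that
\[
\ul d=z/B,\qquad z=\beta^{-1}\ln(\ul y/y)>0 .
\]

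It remains to bound $\ul\xi$. Let $K=z(1+T)\|1/B\|_\infty$, and suppose $\ul\xi$ reaches $[K+1,\infty)$ with positive probability. From that time on, the investor who started with $x$ could follow $(\ul X,\ul c)$ and pay $z/B$ out of the savings account. He would consume the same before $T$ and strictly more at $T$, contradicting optimality. So $\ul\xi/z$ is bounded and replicates the annuity.

Consequently, if the annuity is not replicable, $C_0$ is strictly concave. The other claims follow from \eqref{slopes} and \eqref{Gamma}. \eof

\begin{example}\rm
In the market of \cite{HSX}, let the chain be irreducible and let the interest rate be a constant $r^i$ in regime $i$. Put $a(r)=e^{-rT}+\int_0^Te^{-rs}ds$. Then
\[
\bar a=a(\min_ir^i),\qquad\ul a=a(\max_ir^i),
\]
whatever the stocks are. Indeed, these are the essential supremum and infimum of $\int_0^TB^{-1}d\mu$, and they suffice for hedging with the savings account alone. They cannot be improved, because \eqref{budget} also holds conditionally on the whole path of the independent chain. So consumption is strictly concave as soon as two regimes have different rates.
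\end{example}

\section{Two counterexamples}\label{sec:ex}

\begin{example}[Prices that jump]\label{ex:jump}\rm
Consider one trading period, zero interest, and three states with probabilities $(1,18,1)/20$. Let
\[
x_0=\tfrac1{23},\qquad w=\big(\tfrac3{46},\tfrac{27}2,3\big),\qquad Z=\big(\tfrac6{23},-\tfrac{15}4,3\big).
\]
The stock price changes by $Z$, and the investor receives the positive income $w-x_0$ at the end. Put
\[
v(x)=\max_\pi\E\ln(x+\pi Z+w-x_0).
\]
Since $Z/w=(4,-\frac5{18},1)$ has mean zero, the optimal position satisfies $\pi(x_0)=0$. The constraint $x+\pi Z\geq0$ is therefore slack near $x_0$, and $\pi(x)$ is smooth there.

Let $N=1+\pi'(x_0)Z$. Differentiating the first-order condition gives $\E[NZ/w^2]=0$, so $\pi'(x_0)=-\frac{10}3$ and $N/w=(2,1,-3)$. The terms containing $\pi''$ cancel by the same identity, and
\[
v'''(x_0)=2\,\E\big[(N/w)^3\big]=\frac{2\,(8+18-27)}{20}<0 .
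\]
Thus $v$ is not even in $\K_0$, although $\ln\in\K_2$.

Now let the investor first consume, maximizing $\ln c+v(x-c)$. Then $c=1/v'(x-c)$, and $1/v'$ is increasing and strictly convex near $x_0$. So consumption is strictly \emph{convex} in wealth on an interval. Also, a small mean-zero shock received just before trading lowers the expectation of $v'$, and so raises consumption. Both classical conclusions fail.
\end{example}

\begin{example}[Position limits]\rm
Take Case I with $T<\infty$, $r=\rho=0$, no income, logarithmic utility and $S_t=t+W_t$, and impose $|\pi|\leq1$. Put $a=1+T$. By scaling, the value is
\[
v(x)=a\ln x+K(1/x),
\]
where $K(\ell)$ is the value from unit wealth under $|\pi|\leq\ell$.

The function $K$ is bounded, since it lies between $K(0)=-a\ln a$ and the unconstrained value. Jensen's inequality gives $K(\ell)\leq a\ln((1+\ell T)/a)$, so $K(0+)=K(0)$. On the other hand, $K(\ell)>K(0)$ for $\ell>0$, because a small long position held until $|S|$ reaches $1$ yields a first-order gain. So $K$ is not constant on $(0,\infty)$.

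Suppose $v\in\K_2$. Then $1/v'$ is positive and concave, so $xv'(x)$ is nondecreasing. The function $y\mapsto v(e^y)-ay=K(e^{-y})$ is then convex and bounded on $\R$, hence constant. This is a contradiction. So Theorem \ref{th:main} fails under a convex portfolio constraint, even in the Black--Scholes market.
\end{example}

\section{Concluding remarks}\label{sec:end}

With continuous prices, concavity of the consumption function and precautionary saving both survive optimal portfolio choice in an incomplete market. For exponential utility, this identifies exactly when the affine solution of \cite{HSX} persists and describes the consumption rule when it does not. In the latter case we do not obtain a formula for the optimal portfolio. Three questions remain open: (1) which markets with jumps preserve the classes $\K_k$; (2) which portfolio constraints, coupled or not, preserve them; and (3) whether consumption is concave under recursive utility.

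\end{document}
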